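\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\mcal}{\mathcal}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\psl}{\mathrm{PSL}}
\newcommand{\psu}{\mathrm{PSU}}

\title[Three conjugates that sum to zero]{In a positive proportion of degrees, no three conjugates sum to zero.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A positive integer $d$ is said to be admissible if some algebraic number of degree $d$ has three distinct conjugates whose sum is zero. Dubickas and Smyth asked whether every admissible integer is a multiple of $3$, and Stong showed that $20$ is a counterexample. The degrees known not to be admissible form a set of density zero, and Baron\.enas, Drungilas and Jankauskas recently listed sixteen undecided degrees below $100$. We decide all sixteen: $55$, $56$ and $91$ are admissible, and the other thirteen are not. We also show that $4p$ is not admissible for any prime $p\geq 7$. We then prove that a positive proportion of all integers are not admissible. More generally, for each $k$ there is a set of degrees of positive lower density in which every rational linear relation among $k$ conjugates has coefficient sum zero.
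\end{abstract}

\maketitle

\section{Introduction}
Let $\alpha$ be a non-zero algebraic number. A \emph{linear relation} among conjugates $\alpha_{1},\ldots,\alpha_{k}$ of $\alpha$ is an equation
\begin{equation}\label{eq:relation}
a_{1}\alpha_{1}+\cdots+a_{k}\alpha_{k}=0
\end{equation}
with rational coefficients. Smyth \cite{Smyth} conjectured a description of the coefficient vectors which can occur, and his conjecture was proved by Ellenberg and Hardt \cite{EH}. Much less is known about the degrees in which a given relation can occur, even for $\alpha_{1}+\alpha_{2}+\alpha_{3}=0$.

We call a positive integer $d$ \emph{admissible} if some algebraic number of degree $d$ has three distinct conjugates whose sum is zero. The polynomial $t^{3}-t-1$ shows that $3$ is admissible, and multiples of admissible integers are admissible. In 2004, Dubickas and Smyth \cite{DS} asked whether every admissible integer is divisible by $3$. Stong (see \cite{DS}) found a counterexample of degree $20$. This leaves two questions.

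(I) Which integers are admissible?

(II) How large is the set of admissible integers?

Primes other than $3$ are not admissible, by a theorem of Kurbatov \cite{Kurbatov}. Dubickas and Jankauskas \cite{DJ} treated the degrees up to $8$, and Virbalas \cite{Virbalas} excluded $2p$ for primes $p\geq5$. The strongest result we know of is due to Baron\.enas, Drungilas and Jankauskas.

\begin{theorem}[Theorem 2 of \cite{BDJ}]\label{thm:bdj}
Let $p$ be a prime and $m\geq1$. If $p\neq3$, then $p^{m}$ is not admissible. If $p\geq5$, then $2p^{m}$ is not admissible.
\end{theorem}

In \cite[\S~5]{BDJ}, they point out that the undecided degrees up to $100$ are
\begin{equation}\label{eq:sixteen}
28,\ 35,\ 44,\ 52,\ 55,\ 56,\ 65,\ 68,\ 70,\ 76,\ 77,\ 85,\ 88,\ 91,\ 92,\ 95.
\end{equation}
Our first result settles all of these cases.

\begin{theorem}\label{thm:hundred}
A positive integer $d\leq100$ is admissible if and only if it is divisible by one of $3$, $20$, $55$, $56$ and $91$.
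\end{theorem}

Six of the cases belong to an infinite family, which we treat in full.

\begin{theorem}\label{thm:4p}
Let $p$ be a prime. Then $4p$ is admissible if and only if $p\in\{3,5\}$.
\end{theorem}

The integers excluded by Theorems~\ref{thm:bdj} and~\ref{thm:4p} have density zero, so these results do not rule out that almost every integer is admissible. Some short relations do occur in almost every degree. For instance, sums of two suitable algebraic numbers give $\alpha_{1}+\alpha_{2}=\alpha_{3}+\alpha_{4}$ in every composite degree. We show that this cannot happen when the coefficients have a non-zero sum.

Let $\mcal{A}_{k}$ be the set of degrees of non-zero algebraic numbers which satisfy some relation \eqref{eq:relation} with $a_{1}+\cdots+a_{k}\neq0$. No bound is placed on the coefficients. Let $\mcal{R}_{y}$ be the set of positive integers with no prime factor $p\leq y$. Its density is $\delta_{y}:=\prod_{p\leq y}(1-1/p)$.

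\begin{theorem}\label{thm:density}
Let $k\geq3$ and $\epsilon>0$. For all sufficiently large $y$, the upper density of $\mcal{A}_{k}\cap\mcal{R}_{y}$ is at most $\epsilon\delta_{y}$. In particular, the complement of $\mcal{A}_{k}$ has positive lower density.
\end{theorem}

This applies, for example, to the much studied relation $\alpha_{1}=\alpha_{2}+\alpha_{3}$ (see \cite{Girstmair} and \cite{Lalande}). For question (II), we obtain the following.

\begin{cor}\label{cor:density}
The set of admissible integers has lower density greater than $1/3$ and upper density less than $1$. It is not the set of multiples of any finite set of integers.
\end{cor}

The proofs use published consequences of the classification of finite simple groups, which are stated in \S~\ref{sec:simple}. They need no machine computation.

The paper is arranged as follows. In \S~\ref{sec:background}, we translate the problem into one about permutation groups and study its minimal instances. In \S~\ref{sec:small}, we derive Theorems~\ref{thm:hundred} and~\ref{thm:4p} from a technical result, Lemma~\ref{lem:modular}, whose proof is postponed to \S~\ref{sec:modular}. Theorem~\ref{thm:density} and Corollary~\ref{cor:density} are proved in \S~\ref{sec:density}.

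\section{Notation and Background.}\label{sec:background}

All groups are finite. By $O_{\ell}(G)$ we denote the largest normal $\ell$-subgroup of $G$, and by $F(G)$ the Fitting subgroup. A \emph{component} of $G$ is a subnormal quasisimple subgroup. An element which centralizes $F(G)$ and every component lies in $F(G)$ (see \cite[\S~31]{Aschbacher}).

\subsection{Systems and their solutions.}
The passage from relations to permutation modules is well known; see Dixon \cite{Dixon} and Girstmair \cite{Girstmair}. We use it in the following form.

A \emph{system} of degree $d$ and length $k$ consists of a transitive group $G\leq\Sym(\Omega)$ with $|\Omega|=d$, points $x_{1},\ldots,x_{k}\in\Omega$, and rational numbers $a_{1},\ldots,a_{k}$ with non-zero sum. Repeated points and zero coefficients are allowed. It is a \emph{triple system} if $k=3$ and $a_{1}=a_{2}=a_{3}=1$. A \emph{solution} is a function $f$ on $\Omega$ such that
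\begin{equation}\label{eq:solution}
\sum_{i=1}^{k}a_{i}f(gx_{i})=0\quad\text{for all } g\in G.
\end{equation}
The solutions with values in a given field form a $G$-module. The system is \emph{singular} if it has a non-zero solution over $\C$. Equivalently, the translates of $\sum a_{i}x_{i}$ do not span $\Q[\Omega]$. A system of degree $1$ is never singular.

Each $G$-invariant partition of $\Omega$ gives a \emph{quotient system}. Its solutions are the solutions of \eqref{eq:solution} which are constant on the parts.

\begin{lemma}\label{lem:galois}
\begin{enumerate}
\item Each member of $\mcal{A}_{k}$ is the degree of a singular system of length $k$. Each admissible integer is the degree of a singular triple system.
\item If three conjugates of a non-zero algebraic number $\alpha$ sum to zero, then every multiple of the degree of $\alpha$ is admissible.
\item If the group of a singular triple system is a Galois group over $\Q$, then the degree of the system is admissible.
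\end{enumerate}
\end{lemma}
\begin{proof}
For (1), let the Galois group act on the set of conjugates, and let $f$ be the inclusion of this set in $\C$.

In (2), the three conjugates are distinct, since $\alpha$ and $-2\alpha$ have different norms. Following \cite[\S~5]{BDJ}, choose $\gamma$ of degree $s$ both over $\Q$ and over the normal closure of $\Q(\alpha)$. For all but finitely many $t\in\Q$, the numbers $\alpha_{i}(t+\gamma_{j})$ are distinct, where $\alpha_i$ and $\gamma_j$ run over all conjugates. They are then the $s\deg\alpha$ conjugates of $\alpha(t+\gamma)$, and three of them sum to zero.

For (3), let $G=\mathrm{Gal}(K/\Q)$. The quotient of $\Q[\Omega]$ by the span of the translates of $x_{1}+x_{2}+x_{3}$ is a non-zero cyclic $\Q[G]$-module. By the normal basis theorem, it embeds in $K$. The images of $x_{1},x_{2},x_{3}$ are non-zero conjugates with sum zero, and their degree divides $|\Omega|$. Now apply (2).
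\end{proof}

\subsection{Minimal systems.}\label{sec:minimal}
We work either in the class of systems of length $k$ or in the class of triple systems. A singular system is \emph{minimal} if $G$ has no proper transitive subgroup, and no proper divisor of $d$ is the degree of a singular system in the class. Passing to a transitive subgroup preserves singularity. So the degree of any singular system is a multiple of the degree of a minimal one.

Fix a minimal system, and an irreducible $G$-module $U\leq\C^{\Omega}$ consisting of solutions. Let $v_{x}$ be the orthogonal projection on $U$ of the indicator function of $x$, scaled to have length $1$. These vectors span $U$, and
\[gv_{x}=v_{gx},\qquad \sum_{i}a_{i}v_{x_{i}}=0.\]

\begin{lemma}\label{lem:minimal}
\begin{enumerate}
\item The vectors $v_{x}$ are distinct. In particular, no non-trivial normal subgroup of $G$ fixes a non-zero vector of $U$.
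\item Let $\Omega_{1},\ldots,\Omega_{s}$ be a $G$-invariant partition of $\Omega$, and let $U_{j}$ be the span of $\{v_{x}:x\in\Omega_{j}\}$. If the sum of the $U_{j}$ is direct, then $s=1$.
\item Let $\ell$ be a prime. A normal $\ell$-subgroup whose orbits have size $\ell$ has order $\ell$.
\end{enumerate}
\end{lemma}
\begin{proof}
The fibres of $x\mapsto v_{x}$ give a singular quotient system, so they are singletons. Thus $U$ is faithful and irreducible, and (1) follows.

In (2), the terms $a_{i}v_{x_{i}}$ with $x_{i}\in\Omega_{j}$ sum to zero for each $j$. For some $j$, their coefficients have a non-zero sum. So the stabilizer of $\Omega_{j}$ gives a singular system of degree $d/s$. For a triple system, no part can contain exactly one of the three terms, and so the new system is again a triple system. Minimality gives $s=1$.

A subgroup $N$ as in (3) embeds in a direct product of groups of order $\ell$, so it is abelian. By (1), the vector $v_{x}$ lies in the sum of the eigenspaces of $N$ which belong to characters with kernel exactly $N_{x}$. We apply (2) to the partition of $\Omega$ according to the subgroup $N_{x}$. It shows that all the $N_{x}$ are equal, and hence trivial.
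\end{proof}

For components, we need the following condition on $d$.
\begin{quote}
$(*)$ No non-abelian simple group has order dividing $d$, or has two proper subgroups (possibly equal) the product of whose indices divides $d$.
\end{quote}

\begin{lemma}\label{lem:component}
Assume $(*)$, and let $L$ be a component of $G$. Then $L$ is normal in $G$. Set $Z:=Z(L)$, $T:=L/Z$, $H:=L_{x}Z/Z$ and $h:=|T:H|$. Then:
\begin{enumerate}
\item $h>1$ and $h$ divides $d$;
\item there is no proper subgroup $S$ of $T$ such that $T=SH$ and the conjugacy class of $S$ is $\Aut(T)$-invariant;
\item $h$ is not a prime power, and if $h\neq6$, then $T\not\cong\Alt(h)$.
\end{enumerate}
\end{lemma}
\begin{proof}
As $L$ is perfect, proper subgroups of $L$ have proper images in $T$.

Let $L_{1},\ldots,L_{s}$ be the conjugates of $L$, and let $N$ be their product. Suppose that $L_{1}$ and $L_{2}$ both act non-trivially on an $N$-orbit $\Delta$. The $L_{1}$-orbits on $\Delta$ have a common size $m_{1}>1$. The group $L_{2}$ permutes them in orbits of a common size $m_{2}$, and $m_{1}m_{2}$ divides $d$. By $(*)$, we have $m_{2}=1$. Then $L_{2}$ centralizes a transitive group on each $L_{1}$-orbit in $\Delta$, so it induces a non-trivial semiregular group there. Thus $|T|$ divides $m_{1}$, contrary to $(*)$.

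Therefore the supports of the $L_{i}$ partition $\Omega$. If $x$ is in the support of $L_{i}$, then the average of $v_{x}$ over $L_{i}$ is fixed by $N$, and so it is zero. Hence $v_{x}$ is orthogonal to $v_{y}$ for every point $y$ fixed by $L_{i}$. Lemma~\ref{lem:minimal}(2) gives $s=1$. Part (1) follows, since $|L:L_{x}|$ is a divisor of $d$ greater than $1$.

Suppose that $S$ is as in (2), and let $\hat{S}$ be its preimage in $L$. Then $\hat{S}$ is transitive on the $L$-orbit of $x$, and $G=N_{G}(\hat{S})L$ by the Frattini argument. So $N_{G}(\hat{S})$ is transitive, and hence equal to $G$. This forces $S=1$ and $H=T$, contrary to (1).

For (3), we apply (2). If $h$ is a prime power, take $S$ to be a Sylow subgroup. If $T=\Alt(h)$ with $h\neq6$ composite, then $H$ is a point stabilizer, and we take $S$ to be the stabilizer of a non-trivial partition into equal parts.
\end{proof}

\subsection{The graph of a triple system.}\label{sec:graph}
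Consider a minimal triple system whose degree $d>9$ is not divisible by $3$. Three unit vectors with sum zero are distinct, and their pairwise inner products have real part $-1/2$. We call the translates of $\{x_{1},x_{2},x_{3}\}$ \emph{triangles}. By Lemma~\ref{lem:minimal}(1), two points lie in at most one triangle. Let $r$ be the number of triangles on a point. There are $dr/3$ triangles, so $3$ divides $r$.

Let $\Gamma$ be the graph on $\Omega$ in which two points are adjacent if they lie in a triangle. It has valency $2r$. It is connected, since a connected component carries a singular triple system. If $A$ is its adjacency matrix and $B$ is the incidence matrix of points and triangles, then
\[A=BB^{T}-rI.\]
So the least eigenvalue of $\Gamma$ is $-r$, and its eigenspace is the space of solutions.

Let $W$ be the smallest subspace of $\C^{\Omega}$ which contains $U$ and is defined over $\Q$, and set $w:=\dim W$. This is a faithful rational representation of $G$ consisting of solutions. In particular, $w\geq p-1$ for each prime $p$ dividing $d$.

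\begin{lemma}\label{lem:graph}
\begin{enumerate}
\item We have
\[r\leq\frac{2d(d-1-w)}{4d+w(d-9)}.\]
\item If a permutation $z$ of $\Omega$ satisfies $v_{zx}=-v_{x}$ for all $x$, then $w\leq d/5$.
\item Every composition factor of $G_{x}$ is a section of $\Sym(r)$.
\end{enumerate}
\end{lemma}
\begin{proof}
From the eigenvalues of $BB^{T}$, remove $3r$ and $w$ zeros. The remaining $d-1-w$ eigenvalues have sum $(d-3)r$, and their squares have sum $(d-9)r^{2}+2dr$. The Cauchy--Schwarz inequality gives (1).

In (2), $z$ is a fixed-point-free involution which commutes with $G$. For this part only, define triangles, $r$ and $A$ using the group $\langle G,z\rangle$. Again $3$ divides $r$. The functions with $f(zx)=-f(x)$ form an $A$-invariant space of dimension $t:=d/2$. It contains $W$, on which $A$ acts as $-r$. By the inner products, no point $x$ is adjacent to $zx$, or to both $y$ and $zy$. So on this space, $A$ has trace $0$ and $A^{2}$ has trace $2rt$. Hence
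\[wr^{2}+\frac{(wr)^{2}}{t-w}\leq2rt,\]
that is, $rw\leq2(t-w)$. As $r\geq3$, we get $5w\leq d$.

For (3), list the vertices as $x=y_{1},y_{2},\ldots,y_{d}$, so that each vertex after the first is adjacent to an earlier one. Let $G^{(j)}$ be the subgroup of $G_{x}$ fixing all neighbours of $y_{1},\ldots,y_{j}$. Then $G^{(j-1)}$ fixes $y_{j}$, and $G^{(j)}$ is the kernel of its action on the neighbours of $y_{j}$. So $G^{(j-1)}/G^{(j)}$ embeds in $\Sym(2)\wr\Sym(r)$, and $G^{(d)}=1$.
\end{proof}

\subsection{Subgroups of simple groups.}\label{sec:simple}
For the listed values of $m$, Table~\ref{tab:primitive} gives all non-abelian simple groups, other than $\Alt(m)$, with a maximal subgroup of index $m$ (see \cite[Appendix B]{DM}). The subgroups, character degrees and subdegrees that we quote for these groups can be read from \cite{Atlas} and \cite{BCN}.

\begin{table}[ht]
\begin{tabular}{c|l||c|l}
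$m$ & groups & $m$ & groups\\ \hline
$7$ & $\psl(3,2)$ & $22,\ 77$ & $M_{22}$\\
$10$ & $\Alt(5)$, $\Alt(6)$ & $35$ & $\Alt(7)$, $\Alt(8)$\\
$11$ & $\psl(2,11)$, $M_{11}$ & $44$ & $\psl(2,43)$\\
$13$ & $\psl(3,3)$ & $65$ & $\psl(2,25)$, $\psl(2,64)$, $\psu(3,4)$, $\mathrm{Sz}(8)$\\
$14$ & $\psl(2,13)$ & $85$ & $\mathrm{PSp}(4,4)$, $\psl(4,4)$\\
$17$ & $\psl(2,16)$ & $5,19,70,88,95$ & none
\end{tabular}
\medskip
\caption{Primitive simple groups of some small degrees.}\label{tab:primitive}
\end{table}

\begin{theorem}[Herzog \cite{Herzog}]\label{thm:herzog}
The simple groups whose order has exactly three prime divisors are $\Alt(5)$, $\Alt(6)$, $\psu(4,2)$, $\psl(3,2)$, $\psl(2,8)$, $\psu(3,3)$, $\psl(3,3)$ and $\psl(2,17)$.
\end{theorem}

Let $\mcal{E}$ be the set of odd integers $m$ such that some non-abelian simple group other than $\Alt(m)$ has a maximal subgroup of index $m$.

\begin{lemma}\label{lem:exceptional}
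The sum $\sum_{m\in\mcal{E}}1/m$ converges.
\end{lemma}
\begin{proof}
Cameron, Neumann and Teague \cite{CNT} showed that the number of $m\leq X$ which are degrees of primitive groups other than $\Alt(m)$ and $\Sym(m)$ is $2\pi(X)+O(\sqrt{X})$. The integers $p$ and $p+1$, with $p\geq5$ prime, account for the main term. So $\mcal{E}$ has $O(\sqrt{X})$ composite members up to $X$. By \cite[Theorem 1]{Guralnick}, a prime in $\mcal{E}$ is $11$, $23$, or of the form $(q^{s}-1)/(q-1)$ with $q$ a prime power. When $s=2$, the number $q$ is a power of $2$. So there are $O(\sqrt{X})$ such primes up to $X$.
\end{proof}

\section{Proof of Theorems~\ref{thm:hundred} and~\ref{thm:4p}.}\label{sec:small}
The equations of a triple system make sense over any field. In this section we assume the following result, which is proved in \S~\ref{sec:modular}.

\begin{lemma}\label{lem:modular}
A triple system of degree $n$ has no non-zero solution over a field of characteristic $\ell\geq0$ in each of the following cases:
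\begin{enumerate}
\item $n$ divides $4$ and $\ell\notin\{2,3,5\}$;
\item $(n,\ell)=(8,11)$;
\item $n=5$ and $\ell\notin\{3,5,11\}$, or $(n,\ell)=(7,11)$;
\item $\ell=0$ and $n\in\{q,2q\}$ for a prime $q\geq5$, or $(n,\ell)\in\{(10,7),\ (11,2),\ (22,2)\}$.
\end{enumerate}
\end{lemma}

It will be combined with the next observation, which is the fixed point argument of \cite[\S~4]{BDJ} applied to a normal subgroup.

\begin{lemma}\label{lem:reduction}
Let $N$ be a normal $\ell$-subgroup of the group of a singular triple system. Then the quotient system on the $N$-orbits has a non-zero solution over $\F_{\ell}$.
\end{lemma}
\begin{proof}
There is an integral solution whose values have no common factor. So the solutions over $\F_{\ell}$ form a non-zero module, and $N$ fixes a non-zero vector in it.
\end{proof}

\subsection{The degrees $55$, $56$ and $91$.}\label{sec:examples}
Let $\beta_{1},\beta_{2},\beta_{3}$ be distinct roots of a rational polynomial. Suppose that $(\beta_{1},\beta_{2})$, $(\beta_{2},\beta_{3})$ and $(\beta_{3},\beta_{1})$ lie in a single Galois orbit $\mcal{O}$. Then $\beta_{1}-\beta_{2}$, $\beta_{2}-\beta_{3}$ and $\beta_{3}-\beta_{1}$ are conjugates with sum zero, and their degree divides $|\mcal{O}|$. By Lemma~\ref{lem:galois}(2), $|\mcal{O}|$ is admissible. The Galois groups $\Sym(5)$ and $\Sym(8)$ show in this way that $20$ and $56$ are admissible.

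Next, let $p\geq5$ be a prime, and let $e$ be the order of $-2$ modulo $p$. The group $\F_{p}\rtimes\langle-2\rangle$ is soluble, so it is a Galois group over $\Q$ by Shafarevich's theorem. In its action on $\F_{p}$, the pairs $(0,1)$, $(1,2)$ and $(2,0)$ lie in one orbit, of size $pe$. Thus $pe$ is admissible. For $p=11$, we have $pe=55$.

For $91$, let $G=\psl(2,13)$. Take a subgroup $K\cong\Alt(4)$, and let $D$ be the centralizer in $G$ of an involution of $K$. Then $D$ is dihedral of order $12$, and $|D\cap K|=4$. (The coset graph of this pair is one of the cubic graphs of Iofinova and Ivanov \cite{II}.) The $D$-orbit of the coset $K$ in $\Omega:=G/K$ is a set $\{x_{1},x_{2},x_{3}\}$. Consider the $G$-module homomorphism
\[\Q[G/D]\to\Q[G/K],\qquad gD\mapsto g(x_{1}+x_{2}+x_{3}).\]
Both modules have dimension $91$. They are not isomorphic, since an element of order $6$ in $D$ fixes a point of $G/D$ and no point of $G/K$. So the map is not surjective, and the triple system is singular. Shih \cite{Shih} proved that $\psl(2,p)$ is a Galois group over $\Q$ whenever $2$ is not a square modulo the odd prime $p$. By Lemma~\ref{lem:galois}(3), $91$ is admissible.

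\subsection{Reduction to a simple group.}
By Theorem~\ref{thm:bdj} and the list \eqref{eq:sixteen}, both theorems will follow once we show that no singular triple system has its degree in
\[\mcal{D}:=\{35,\ 65,\ 70,\ 77,\ 85,\ 88,\ 95\}\cup\{4p\ :\ p\geq7\text{ is prime}\}.\]
Assume the contrary, and let $d$ be the least such degree. A proper divisor of $d$ divides $8$, or is $q$ or $2q$ for a prime $q\geq5$, or lies in $\mcal{D}$. By Lemma~\ref{lem:modular}, Lemma~\ref{lem:reduction} with $N=1$, and the choice of $d$, none of these is the degree of a singular triple system. So there is a minimal triple system of degree $d$. We use the notation of \S~\ref{sec:minimal} and \S~\ref{sec:graph} for it.

Write $d=np$, where $p$ is the largest prime divisor of $d$. Then $n\in\{4,5,7,8,10\}$ and $p\nmid n$. Fix an element $\sigma\in G$ of order $p$. Since $w\geq p-1$ and $3\mid r$, Lemma~\ref{lem:graph}(1) gives
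\begin{equation}\label{eq:r}
r=3\ \text{ if } n=4,\qquad r\leq6\ \text{ if } n=5,\qquad r\leq9\ \text{ if } d\in\{77,88\},\qquad r\leq12\ \text{ if } d=70.
\end{equation}

\begin{lemma}\label{lem:fitting}
We have $O_{p}(G)=1$, and $|O_{\ell}(G)|\leq\ell$ for every prime $\ell$. If $n=4$, then $F(G)=1$.
\end{lemma}
\begin{proof}
The orbits of $O_{\ell}(G)$ have a common size, which is a power of $\ell$ dividing $d$. If $O_{p}(G)\neq1$, then Lemma~\ref{lem:reduction} gives a non-zero solution of a system of degree $n$ in characteristic $p$. This contradicts Lemma~\ref{lem:modular}. In the same way, when $d=88$, the orbits of $O_{2}(G)$ cannot have size $4$ or $8$. By Lemma~\ref{lem:minimal}(3), it remains to show that $O_{2}(G)=1$ when $d=4p$.

Suppose that $d=4p$ and that $N\neq1$ is an elementary abelian normal $2$-subgroup. If its orbits have size $2$, then $|N|=2$, and its generator acts on $U$ as $-1$. Lemma~\ref{lem:graph}(2) then gives $p-1\leq4p/5$, which is false. So $N$ has $p$ orbits of size $4$. These are permuted cyclically by $\sigma$, and $G=N\langle\sigma\rangle$ by minimality. As $U$ is faithful and $N$ is not cyclic, $\dim U>1$. By Clifford's theorem, $U$ is then a sum of $p$ lines which afford distinct characters of $N$ and are permuted cyclically by $\sigma$.

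Index these lines and the $N$-orbits by $\F_{p}$, so that $\sigma$ adds $1$ to the indices. There is a set $S\subseteq\F_{p}$ such that $v_{x}$ has support $S+a$ whenever $x$ is in the $a$-th orbit. The characters in this support are non-trivial characters of the four-group $N/N_{x}$. So $|S|\leq3$, and the kernels of any two of these characters intersect in $N_{x}$. If two different translates of $S$ shared two elements, then $N_{x}$ would be normalized by $\sigma$, and so trivial. But $N$ has at least $p$ characters. Thus different translates of $S$ share at most one element.

An element of one of the supports of $v_{x_{1}},v_{x_{2}},v_{x_{3}}$ must lie in another. So if two of the $x_{i}$ are in the same $N$-orbit, then all three are. A non-zero coordinate $c$ then satisfies $\pm c\pm c\pm c=0$, which is impossible. So the three supports are different translates of $S$. It follows that $|S|=2$, and that they are the edges of a triangle in the $p$-cycle formed by the translates of $S$. This is a contradiction.
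\end{proof}

We next check $(*)$. No member of $\mcal{D}$ is divisible both by $4$ and by three primes, so none is a multiple of the order of a non-abelian simple group. Suppose that such a group has two proper subgroups the product of whose indices divides $d$. Both indices are at least $5$. So one is divisible by $p$ and the other divides $n$, and the second is at least $p$. This forces $d=70$, with indices $7$ and $10$. But $\psl(3,2)$ and $\Alt(7)$ have no subgroup of index $10$.

By Lemma~\ref{lem:fitting}, the element $\sigma$ centralizes $F(G)$ and does not lie in it. So $\sigma$ acts non-trivially on some component $L$, which is normal by Lemma~\ref{lem:component}. Let $Z$, $T$, $H$ and $h$ be as in that lemma. Then $\sigma$ induces an automorphism of order $p$ on $T$.

If $p\nmid h$, then $h=10$ and $p=7$, as $h$ is not a prime power. By Table~\ref{tab:primitive} and Lemma~\ref{lem:component}(3), $T$ is then $\Alt(5)$ or $\Alt(6)$, and neither has an automorphism of order $7$. Therefore
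\[p\mid h,\qquad h\neq p,\qquad h\mid d.\]
If $h=d$, then $L$ is transitive and $Z\leq L_{x}$, and so $G=L=T$.

We dispose of three possibilities together.

\begin{lemma}\label{lem:signed}
The pair $(T,h)$ is not $(\psl(3,2),14)$, $(\psl(3,3),26)$ or $(M_{11},22)$.
\end{lemma}
\begin{proof}
In each case $h=2p$, so $d\in\{4p,70,88\}$. We first note that $Z=1$. For $d=4p$ this follows from Lemma~\ref{lem:fitting}. The Schur multiplier of $M_{11}$ is trivial. That of $\psl(3,2)$ has order $2$, and $|Z|=2$ would give $L$-orbits of size $28$, which does not divide $70$.

The subgroup $H$ has index $2$ in a maximal subgroup $M$ of index $p$. The permutation module on an $L$-orbit $\Delta$ is $\C[T/M]\oplus\Theta$, where $\Theta$ is induced from the non-trivial character of $M/H$. The module $\Theta$ has dimension $p$ and no trivial constituent, so the character degrees of $T$ show that it is irreducible. As the $v_{x}$ are distinct, the map $\C[\Delta]\to U$ given by $x\mapsto v_{x}$ is non-zero on $\Theta$. By Clifford's theorem, all irreducible $L$-submodules of $U$ then have dimension $p$, so the map vanishes on $\C[T/M]$. By Schur's lemma, the vectors $v_{x}$ with $x\in\Delta$ form an orthonormal set of size $p$ together with its negatives.

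In particular, no two points of a triangle lie in the same $L$-orbit. This is a contradiction when $d=4p$, as there are only two orbits.

If $d=70$ or $88$, then the subgroups $L_{x}$ are all conjugate in $L$. Indeed, $M_{11}$ has no outer automorphisms, while $\psl(3,2)$ has two classes of subgroups of index $14$ and five orbits, which $G$ permutes transitively. So $U\cong\Theta\otimes\C^{s}$ as an $L$-module, for some $s$. Each of the $p$ conjugates of $H$ has a one-dimensional fixed space in $\Theta$, and $\Theta$ is the direct sum of these lines. The partition of $\Omega$ according to $L_{x}$ now contradicts Lemma~\ref{lem:minimal}(2).
\end{proof}

\subsection{The degree $4p$.}
Here $r=3$. By Lemma~\ref{lem:graph}(3), the only primes which can divide $|G|$ are $2$, $3$ and $p$. Among the groups in Theorem~\ref{thm:herzog}, those with a subgroup of index $2p$ are covered by Lemma~\ref{lem:signed}. So $h=4p$, and $G=T$ is $\psl(2,8)$, $\psu(3,3)$ or $\psl(3,2)$ on $28$ points, or $\psl(3,3)$ on $52$ points. The non-trivial subdegrees of the first two groups are $9$ and $27$, respectively. But $\Gamma$ has valency $6$.

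Each of the other two groups has a single class of subgroups of index $4p$. The set $\Omega$ consists of the antiflags of the projective plane of order $2$, with subdegrees $1,3,3,3,6,6,6$, or of the flags of the plane of order $3$, with subdegrees $1,3,3,9,9,27$. There are $dr/3=4p$ triangles. So the stabilizer of a triangle is the stabilizer of an element of $\Omega$, and the triangle is a suborbit of length $3$.

With one exception, such a suborbit consists of flags or antiflags with a common point or a common line. It then lies in a block of imprimitivity, which is impossible as $\Gamma$ is connected. In the exceptional case, $B$ is the adjacency matrix of the Coxeter graph. Its eigenvalues are $3$, $2$, $-1$ and $-1\pm\sqrt{2}$ (see \cite[\S~12.3]{BCN}). So $B$ is invertible, and the system is not singular.

\subsection{The degrees $35$, $65$, $77$, $85$ and $95$.}
Here $n$ is a prime smaller than $p$, so $h=d$ and $G=T$. A maximal subgroup containing $H$ has index $p$ or $d$. By \eqref{eq:r}, the valency of $\Gamma$ is $6$ or $12$, or possibly $18$ when $d=77$.

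By Table~\ref{tab:primitive}, the only imprimitive possibility is $\psl(2,16)$ acting on $17$ blocks of size $5$. The suborbits outside the block of the base point then have lengths divisible by $16$. So $\Gamma$ is not connected, a contradiction.

If $G$ is $2$-transitive, then the valency is $d-1$, which is too large. The other primitive groups have the following non-trivial subdegrees.
\[
\begin{array}{c|ccccc}
G & \Alt(7) & \Alt(8) & \psl(2,25) & M_{22} & \mathrm{PSp}(4,4)\\ \hline
d & 35 & 35 & 65 & 77 & 85\\
\text{subdegrees} & 4,12,18 & 16,18 & 10,24,30 & 16,60 & 20,64
\end{array}
\]
The valency is a sum of distinct entries from one of these lists. So $G=\Alt(7)$, $r=6$, and $\Gamma$ is the Johnson graph $J(7,3)$. But the least eigenvalue of this graph is $-3$, and not $-r$.

\subsection{The degree $88$.}
A maximal subgroup containing $H$ has index $11$, $22$, $44$ or $88$. Among the corresponding stabilizers in Table~\ref{tab:primitive} and in the alternating groups, only $M_{10}<M_{11}$ has a proper subgroup of index dividing $8$, and that subgroup has index $2$. By Lemmas~\ref{lem:component}(3) and~\ref{lem:signed}, we are left with $T=M_{22}$ and $T=\psl(2,43)$. Then $G_{x}$ has a composition factor which is $\psl(3,4)$ or cyclic of order $43$. Neither is a section of $\Sym(9)$. This contradicts Lemma~\ref{lem:graph}(3) and \eqref{eq:r}.

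\subsection{The degree $70$.}
Here $h\in\{14,35,70\}$. The group $\psl(2,13)$ is excluded by Lemma~\ref{lem:graph}(3), as $r\leq12$. By Table~\ref{tab:primitive} and Lemmas~\ref{lem:component}(3) and~\ref{lem:signed}, we have $T=\Alt(7)$ or $\Alt(8)$, and $h\in\{35,70\}$. In their actions of degree $35$, these groups permute the $3$-subsets of a $7$-set and the bisections of an $8$-set, respectively.

\smallskip\noindent\emph{Case 1: $h=35$.} Since $\Alt(7)$ is transitive on the bisections, Lemma~\ref{lem:component}(2) gives $T=\Alt(7)$. By Lemma~\ref{lem:fitting}, $Z$ is semiregular, so $|Z|\leq2$. If $|Z|=2$, then $L_{x}$ is a complement to $Z$ in a subgroup of odd index in $L$. By Gasch\"utz's theorem $L$ would split over $Z$, which is impossible for a perfect group. So $Z=1$ and $L$ has two orbits. One of them, say $\Delta$, contains two points of a triangle.

The module $\C[\Delta]$ is multiplicity-free, and its constituents are invariant under $\Aut(T)=\Sym(7)$. By Clifford's theorem, only one of them occurs in $U$, and it is not the trivial one. So the inner products of the $v_{x}$, for $x\in\Delta$, are the eigenvalues of one non-trivial eigenspace of the Johnson scheme $J(7,3)$, divided by the valencies. For $3$-subsets meeting in $2$, $1$ and $0$ points, the three possibilities are
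\[\left(\tfrac{5}{12},-\tfrac16,-\tfrac34\right),\qquad \left(0,-\tfrac16,\tfrac12\right),\qquad \left(-\tfrac14,\tfrac16,-\tfrac14\right).\]
The value $-1/2$ does not occur, a contradiction.

\smallskip
In the remaining cases $h=70$ and $G=T$. By the character tables, either $U$ is the deleted natural permutation module, or $w\geq14$. If $w\geq14$, then Lemma~\ref{lem:graph}(1) gives $r\leq6$.

\smallskip\noindent\emph{Case 2: $G=\Alt(8)$.} The group $H$ has index $2$ in the stabilizer of a bisection. So it contains $\Alt(4)\times\Alt(4)$, whose orbits on the other bisections have sizes $16$ and $18$. As $\Gamma$ is connected, $2r\geq16$. Thus $U$ is the deleted permutation module, and up to a common scalar each $v_{x}$ is a rearrangement of $(1,1,1,1,-1,-1,-1,-1)$. Three such vectors cannot sum to zero.

\smallskip\noindent\emph{Case 3: $G=\Alt(7)$ and $H$ stabilizes a $3$-subset.} Then $H=\Alt(3)\times\Alt(4)$, and $\Omega$ is the set of cyclically ordered $3$-subsets. Let $z$ reverse the cyclic orders. The $1$-eigenspace of $z$ in $\C^{\Omega}$ has constituents of degrees $1,6,14,14$. The $(-1)$-eigenspace is $\bigwedge^{3}\C^{7}$, which has a constituent of degree $15$ and two complex conjugate constituents of degree $10$. So $U$ lies in one of the two eigenspaces, and it lies in the second because the $v_{x}$ are distinct. Hence $v_{zx}=-v_{x}$ and $w\geq15$. This contradicts Lemma~\ref{lem:graph}(2).

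\smallskip\noindent\emph{Case 4: $G=\Alt(7)$ and $H\leq\Alt(6)$.} Now $\Omega$ is the set of unordered pairs of disjoint $3$-subsets, with subdegrees $1,6,9,18,36$. In the deleted permutation module, a vector fixed by $H$ is fixed by $\Alt(6)$. As the $v_{x}$ are distinct, $U$ is not this module, and so $r\leq6$. The subdegrees then force $r=3$, and two pairs are adjacent when they share a $3$-subset. So $\Gamma$ is a line graph, and its least eigenvalue is at least $-2$. But this eigenvalue is $-r=-3$.

\smallskip
All cases lead to contradictions. This proves Theorems~\ref{thm:hundred} and~\ref{thm:4p}. \qed

\section{Proof of Theorem~\ref{thm:density}.}\label{sec:density}
Fix $k\geq3$. We first show that the degree of a minimal system usually has a very special factorization. The step involving roots of unity is the one in Mann's work \cite{Mann} on vanishing sums.

\begin{lemma}\label{lem:structure}
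Let $d$ be the degree of a minimal system of length $k$. Suppose that $d$ is squarefree, is coprime to $30$, and has no divisor in $\mcal{E}$. Then $d=mn$, where
\begin{enumerate}
\item[(i)] $n$ divides $\varphi(m)$;
\item[(ii)] $p\leq k^{n}$ for every prime $p\mid m$;
\item[(iii)] $p\leq(n+1)^{k}$ for every prime $p\mid m$ with $\gcd(p-1,n)=1$.
\end{enumerate}
\end{lemma}
\begin{proof}
If a non-abelian simple group has a maximal subgroup of index $e\mid d$, then the group is $\Alt(e)$, with $e\geq7$ odd. As $d$ is odd and squarefree, $(*)$ follows.

Suppose that $G$ has a component, and use the notation of Lemma~\ref{lem:component}. Then $T=\Alt(e)$ and $H\leq\Alt(e-1)$ for some $e\mid d$. Since $e-1$ is even, the simple group $\Alt(e-1)$ has no maximal subgroup of index dividing $d$. So $h=e$, contrary to Lemma~\ref{lem:component}(3).

Thus $G$ has no components, and $F:=F(G)$ contains its centralizer. By Lemma~\ref{lem:minimal}(3), $F$ is cyclic and semiregular. Let $m:=|F|$, and let $n:=d/m$ be the number of $F$-orbits. The group $G/F$ embeds in the abelian group $\Aut(F)$, and it is transitive on these orbits. This gives (i). The Hall subgroup of $G/F$ for the primes dividing $n$ is also transitive on them. So by minimality, every prime divisor of $|G/F|$ divides $n$.

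Choose representatives $y_{1},\ldots,y_{n}$ of the $F$-orbits, and write
\[gx_{i}=c_{g,i}\,y_{j(g,i)},\qquad c_{g,i}\in F.\]
Let $R$ be the matrix over $\Q[F]$, with rows indexed by $G$ and with $n$ columns, given by
\[R_{g,j}:=\sum_{i\,:\,j(g,i)=j}a_{i}c_{g,i}.\]
For a character $\lambda$ of $F$, the solutions with $f(cx)=\lambda(c)f(x)$ for all $c\in F$ correspond to the kernel of $\lambda(R)$. There is a non-zero one exactly when $\lambda(D)=0$ for every $n\times n$ minor $D$ of $R$. We fix a character $\lambda$ for which $U$ contains such a solution.

Let $p\mid m$, and write $F=P\times F_{0}$ with $|P|=p$. By Lemma~\ref{lem:minimal}(1), $\lambda$ is non-trivial on $P$. Write each minor as $D=\sum_{u\in P}uD_{u}$, with $D_{u}\in\Q[F_{0}]$. The $p$-th cyclotomic polynomial is irreducible over the field of $(m/p)$-th roots of unity. So $\lambda(D)=0$ implies that the numbers $\lambda(D_{u})$, for $u\in P$, are all equal.

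Suppose that for each minor $D$, some $D_{u}$ is zero. Then all the $\lambda(D_{u})$ vanish. Let $\lambda_{0}$ be the character which is trivial on $P$ and agrees with $\lambda$ on $F_{0}$. We get $\lambda_{0}(D)=0$ for all minors $D$. So there is a non-zero solution which is constant on $P$-orbits, contrary to minimality. Hence for some minor $D$, all $p$ of the $D_{u}$ are non-zero.

If this minor uses the rows $g_{1},\ldots,g_{n}$, then it is a rational combination of the elements
\begin{equation}\label{eq:products}
c_{g_{1},i_{1}}\cdots c_{g_{n},i_{n}},\qquad 1\leq i_{1},\ldots,i_{n}\leq k.
\end{equation}
There are at most $k^{n}$ of these, which proves (ii).

Finally, assume that $\gcd(p-1,n)=1$. Then $|G/F|$ is coprime to $p(p-1)$, so $P$ is a central Sylow subgroup. Therefore $G=P\times K$, where $K$ contains $F_{0}$ and all point stabilizers. The group $P$ permutes the $K$-orbits regularly, so we may choose all the $y_{j}$ in one $K$-orbit $\Omega_{0}$. Let $u_{i}\in P$ be such that $x_{i}\in u_{i}\Omega_{0}$, and let $u(g)$ be the $P$-component of $g$. Then the $P$-component of $c_{g,i}$ is $u(g)u_{i}$. So the $P$-component of \eqref{eq:products} depends only on the multiset $\{i_{1},\ldots,i_{n}\}$. There are at most $(n+1)^{k}$ such multisets, which proves (iii).
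\end{proof}

We now count these degrees. By the Brun--Titchmarsh inequality (see \cite[Theorem 3.9]{MV}) and partial summation, there is a constant $C=C(k)\geq2$ such that
\begin{equation}\label{eq:bt}
\sum_{\substack{p\leq k^{n}\\ p\equiv1\ (\mathrm{mod}\ e)}}\frac1p\leq\frac{C\log n}{\varphi(e)}\qquad\text{for all } n,e\geq2.
\end{equation}
Let $\omega(n)$ be the number of prime divisors of $n$, and let $s(n)$ be the sum of their reciprocals. Let $\mcal{N}$ be the set of $n$ with $\omega(n)>\sqrt{\log n}$. Let $\mcal{M}$ be the set of squarefree products $mn$ which satisfy (i)--(iii), with $n\notin\mcal{N}$ and $s(n)\leq1/(8C)$.

\begin{lemma}\label{lem:converge}
The sums $\sum_{n\in\mcal{N}}1/n$ and $\sum_{d\in\mcal{M}}1/d$ converge.
\end{lemma}
\begin{proof}
We have $\sum_{n\leq X}2^{\omega(n)}\leq X(1+\log X)$. So the members of $\mcal{N}$ in $(2^{j},2^{j+1}]$ contribute $O\big(j\,2^{-\sqrt{j\log2}}\big)$ to the first sum, and this is summable over $j$.

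For the second sum, the value $n=1$ allows only finitely many $m$. Fix $n\geq2$ as in the definition of $\mcal{M}$, and set $\omega:=\omega(n)$. Let $\mcal{P}$ be the set of primes allowed by (ii) and (iii). A prime in $\mcal{P}$ is at most $(n+1)^{k}$, or is congruent to $1$ modulo a prime $\ell\mid n$. By Mertens' theorem and \eqref{eq:bt},
\[\prod_{p\in\mcal{P}}\left(1+\frac1p\right)\ll(\log n)\exp\Big(\sum_{\ell\mid n}\frac{C\log n}{\ell-1}\Big)\leq n^{2Cs(n)}\log n\leq n^{1/4}\log n.\]
By (i), for each $m$ there is a factorization $n=n_{1}\cdots n_{t}$ into integers greater than $1$, and there are distinct primes $p_{1},\ldots,p_{t}$ dividing $m$ with $p_{j}\equiv1\pmod{n_{j}}$. There are at most $\omega^{\omega}$ such factorizations. Using \eqref{eq:bt} for each $p_{j}$, we get
\[\sum_{m}\frac1m\leq\frac{(\omega C\log n)^{\omega}}{\varphi(n)}\prod_{p\in\mcal{P}}\left(1+\frac1p\right)\leq n^{-3/4+o(1)},\]
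since $\omega\leq\sqrt{\log n}$. So $n$ contributes at most $n^{-7/4+o(1)}$ to the second sum, and this is summable over $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:density}]
Let $\mcal{B}$ be the union of $\mcal{E}$, $\mcal{N}$, $\mcal{M}\setminus\{1\}$ and the set of squares of primes. By Lemmas~\ref{lem:exceptional} and~\ref{lem:converge}, the sum $\sum_{b\in\mcal{B}}1/b$ converges.

Let $y\geq5$, and let $d\in\mcal{A}_{k}\cap\mcal{R}_{y}$ satisfy $s(d)\leq1/(8C)$. We claim that $d$ has a divisor in $\mcal{B}$. Assume not. Some divisor $d_{0}>1$ of $d$ is the degree of a minimal system of length $k$, and Lemma~\ref{lem:structure} applies to it. In the factorization $d_{0}=mn$, we have $n\notin\mcal{N}$ and $s(n)\leq s(d)$. So $d_{0}\in\mcal{M}$, a contradiction.

For $b\in\mcal{R}_{y}$, the multiples of $b$ in $\mcal{R}_{y}$ have density $\delta_{y}/b$. The integers with a divisor $b\in\mcal{B}$ greater than $Y$ have upper density at most $\sum_{b\in\mcal{B},\,b>Y}1/b$, which tends to $0$ as $Y\to\infty$. Hence the members of $\mcal{R}_{y}$ with a divisor in $\mcal{B}$ have upper density at most $\delta_{y}\sum_{b\in\mcal{B},\,b>y}1/b$. Also, by dominated convergence,
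\[\lim_{X\to\infty}\frac1X\sum_{\substack{d\leq X\\ d\in\mcal{R}_{y}}}s(d)=\delta_{y}\sum_{p>y}\frac{1}{p^{2}}.\]
Markov's inequality now shows that the upper density of $\mcal{A}_{k}\cap\mcal{R}_{y}$ is at most
\[\delta_{y}\Big(\sum_{b\in\mcal{B},\ b>y}\frac1b+8C\sum_{p>y}\frac1{p^{2}}\Big).\]
The expression in brackets tends to $0$ as $y\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:density}]
The multiples of $3$ or $20$ have density $11/30$, and every admissible integer lies in $\mcal{A}_{3}$. This gives the first assertion. For a prime $q\geq5$, let $p$ be a prime divisor of $(2^{q}+1)/3$. Then $p\neq3$, so $-2$ has order $q$ modulo $p$, and $p>q$. By \S~\ref{sec:examples}, $pq$ is admissible. So there are admissible integers whose least prime factor is arbitrarily large. As $1$ is not admissible, the second assertion follows.
\end{proof}

\section{Proof of Lemma~\ref{lem:modular}.}\label{sec:modular}
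We may assume that the field is algebraically closed. Suppose that a triple system of degree $n$, with group $G$, has a non-zero solution.

\subsection{The degrees dividing $4$.}
Here $G$ contains a regular abelian subgroup, and some non-zero solution is an eigenvector for this subgroup. So a sum of three fourth roots of unity vanishes. In $\mathbb{Z}[i]$, such a sum has norm $1$, $5$ or $9$. This proves (1).

\subsection{The degree $8$.}
Let $\ell=11$. A Sylow $2$-subgroup is transitive, so we may assume that $G$ is a $2$-group. Let $z$ be a central involution. By (1), no non-zero solution is constant on the $\langle z\rangle$-orbits. So every solution satisfies $f(zx)=-f(x)$.

Suppose that two of the $x_{i}$ lie in one $\langle z\rangle$-orbit. If $x_{2}=zx_{1}$, then $f(gx_{3})=0$ for all $g$, and $f=0$. If $x_{2}=x_{1}$, write $x_{3}=tx_{1}$ with $t\in G$. Then $f(gtx_{1})=-2f(gx_{1})$ for all $g$. As $t$ is a $2$-element and $-2$ has order $5$ modulo $11$, we again get $f=0$.

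So the $x_{i}$ lie in three different $\langle z\rangle$-orbits. By transitivity, each of the four orbits is the one missed by some translate. This gives four equations in four values of $f$, whose matrix has zeros on the diagonal and entries $\pm1$ elsewhere. Its determinant is a sum of nine terms $\pm1$, so it is odd and at most $9$ in absolute value. It is therefore non-zero modulo $11$. This proves (2).

\subsection{The degrees $5$ and $7$.}
Taking an eigenvector for an $n$-cycle in $G$, we see that a sum of three $n$-th roots of unity vanishes. Let $\zeta$ be a primitive complex $n$-th root of unity. Up to Galois conjugacy and multiplication by powers of $\zeta$, a sum of three powers of $\zeta$ is $3$, $2+\zeta$ or $1+\zeta+\zeta^{2}$, or is $1+\zeta+\zeta^{3}$ when $n=7$. The norm of $2+\zeta$ is $11$ for $n=5$ and $43$ for $n=7$. The last two sums have norms $1$ and $8$. This proves (3).

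\subsection{The degrees $q$ and $2q$.}
In each case of (4), we have $n\in\{q,2q\}$ for a prime $q\geq5$, and the $q$-th cyclotomic polynomial is irreducible over the prime field. So if an integer combination of fewer than $q$ of the $q$-th roots of unity vanishes, then its coefficient sum vanishes in the field. In particular, a sum of three such roots is non-zero. This settles the case $n=q$.

Let $n=2q$. A Sylow $q$-subgroup has two orbits of size $q$, so it contains an element $\tau$ with two cycles of length $q$. Choose a non-zero solution $f$ which is an eigenvector for $\tau$. Let $c_{1}$ and $c_{2}$ be its values at one point from each cycle.

On average, a translate of $(x_{1},x_{2},x_{3})$ has $3/2$ entries in each cycle. So some translate has at least two entries in the first cycle, and another has at least two in the second. They give two equations for $(c_{1},c_{2})$. The determinant is either a product of two sums, each of two or three $q$-th roots of unity, or has the form
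\[(\eta_{1}+\eta_{2})(\eta_{3}+\eta_{4})-\eta_{5}\]
with $q$-th roots of unity $\eta_{i}$. The latter expression has five terms and coefficient sum $3$. It can vanish only if $q=5$, the five roots are distinct, and $1=-1$ in the field. This does not happen in our cases. If $\ell\neq2$, then a sum of two $q$-th roots of unity is also non-zero. So the determinant is non-zero and $f=0$, a contradiction.

It remains to treat $(n,\ell)=(22,2)$. The $x_{i}$ are distinct, since otherwise \eqref{eq:solution} gives $f=0$. If the eigenvalue of $f$ is not $1$, then the sums of two roots above involve distinct roots, and the determinant is again non-zero. So $f$ is constant on the cycles of $\tau$, and each equation says that $c_{1}=0$ or that $c_{2}=0$. We may therefore assume that $f$ is the indicator function of one cycle.

If $G$ is primitive, then it contains $M_{22}$ or $\Alt(22)$ (see \cite[Appendix B]{DM}), and it is $3$-transitive. Some translate of the triple then lies in the support of $f$, which violates \eqref{eq:solution}. If $G$ has two blocks of size $11$, then these are the cycles of $\tau$. Adding $f$ to a translate, we find that the constant function $1$ is a solution, which is false.

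So $G$ has eleven blocks of size $2$, and the support of $f$ meets each of them once. For every $g\in G$, the solution $f+gf$ is then constant on blocks. By the case $(n,\ell)=(11,2)$, it is zero. Thus $f$ is $G$-invariant, which contradicts transitivity. This proves (4), and with it Lemma~\ref{lem:modular}. \qed

\section{Further Work.}
Theorems~\ref{thm:hundred} and~\ref{thm:4p} do not answer question (I) for all integers, and Corollary~\ref{cor:density} shows that no finite list of divisors can do so. For question (II), we have bounded the lower and upper densities, but we have not shown that they agree. Lemma~\ref{lem:structure} suggests that large minimal degrees are rare even when they have small prime factors. We therefore expect the following.

\begin{conj}
The set of admissible integers, and each of the sets $\mcal{A}_{k}$, has a natural density.
\end{conj}

\begin{thebibliography}{99}
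\bibitem{Aschbacher} M. Aschbacher, \emph{Finite group theory}, 2nd ed., Cambridge University Press, 2000.
\bibitem{BDJ} \v{Z}. Baron\.enas, P. Drungilas and J. Jankauskas, \emph{No three algebraic conjugates of degree sixteen sum to zero}, arXiv:2608.03583, 2026.
\bibitem{BCN} A. E. Brouwer, A. M. Cohen and A. Neumaier, \emph{Distance-regular graphs}, Springer, 1989.
\bibitem{CNT} P. J. Cameron, P. M. Neumann and D. N. Teague, \emph{On the degrees of primitive permutation groups}, Math. Z. \textbf{180} (1982), 141--149.
\bibitem{Atlas} J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker and R. A. Wilson, \emph{Atlas of finite groups}, Oxford University Press, 1985.
\bibitem{Dixon} J. D. Dixon, \emph{Polynomials with nontrivial relations between their roots}, Acta Arith. \textbf{82} (1997), 293--302.
\bibitem{DM} J. D. Dixon and B. Mortimer, \emph{Permutation groups}, Springer, 1996.
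\bibitem{DJ} A. Dubickas and J. Jankauskas, \emph{Simple linear relations between conjugate algebraic numbers of low degree}, J. Ramanujan Math. Soc. \textbf{30} (2015), 219--235.
\bibitem{DS} A. Dubickas and C. J. Smyth, \emph{Problem 11123}, Amer. Math. Monthly \textbf{111} (2004); solution by R. Stong, ibid. \textbf{113} (2006).
\bibitem{EH} J. S. Ellenberg and W. Hardt, \emph{Smyth's conjecture and a non-deterministic Hasse principle}, arXiv:2503.15833, 2025.
\bibitem{Girstmair} K. Girstmair, \emph{Linear relations between roots of polynomials}, Acta Arith. \textbf{89} (1999), 53--96.
\bibitem{Guralnick} R. M. Guralnick, \emph{Subgroups of prime power index in a simple group}, J. Algebra \textbf{81} (1983), 304--311.
\bibitem{Herzog} M. Herzog, \emph{On finite simple groups of order divisible by three primes only}, J. Algebra \textbf{10} (1968), 383--388.
\bibitem{II} M. E. Iofinova and A. A. Ivanov, \emph{Biprimitive cubic graphs} (in Russian), in: Investigations in algebraic theory of combinatorial objects, Moscow, 1985.
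\bibitem{Kurbatov} V. A. Kurbatov, \emph{Galois extensions of prime degree and their primitive elements}, Soviet Math. (Iz. VUZ) \textbf{21} (1977).
\bibitem{Lalande} F. Lalande, \emph{\`A propos de la relation galoisienne $x_{1}=x_{2}+x_{3}$}, J. Th\'eor. Nombres Bordeaux \textbf{22} (2010), 661--673.
\bibitem{Mann} H. B. Mann, \emph{On linear relations between roots of unity}, Mathematika \textbf{12} (1965), 107--117.
\bibitem{MV} H. L. Montgomery and R. C. Vaughan, \emph{Multiplicative number theory I. Classical theory}, Cambridge University Press, 2007.
\bibitem{Shih} K.-y. Shih, \emph{On the construction of Galois extensions of function fields and number fields}, Math. Ann. \textbf{207} (1974), 99--120.
\bibitem{Smyth} C. J. Smyth, \emph{Additive and multiplicative relations connecting conjugate algebraic numbers}, J. Number Theory \textbf{23} (1986), 243--254.
\bibitem{Virbalas} P. Virbalas, \emph{Linear relations between three algebraic conjugates of degree twice a prime}, 2025.
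\end{thebibliography}
\end{document}
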